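\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{Tower Heights for Monochromatic Solutions to Systems of Exponential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a binary relation on $[n]$ and let $C(e)\in\mathbb{Z}^n$ for $e\in R$. Sahasrabudhe determined when the system
\[ X_i^{Y_1^{C_1(e)}\cdots Y_n^{C_n(e)}}=X_j, \quad\text{for } e=(i,j)\in R, \]
is partition regular. We prove a quantitative form of his theorem. Let $N(r)$ be the least $N$ for which every $r$-colouring of $\{2,\ldots,N\}$ has a monochromatic solution. Then $N(r)$ is infinite for large $r$, or at most triply exponential, or a tower of height $\Theta(r)$, and two linear systems decide which case occurs. For partition regular systems with the $C_k(e)$ non-negative and not all zero, we find the height up to an additive constant: it is $r+O(1)$ or $r+\log^* r+O(1)$, according to an explicit criterion. In particular, the least $N$ that forces a monochromatic triple $a,b,a^b$ is a tower of twos of height $r+O(1)$.
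\end{abstract}

\section{Introduction}

Sisto \cite{Si} proved in 2011 that, whenever the natural numbers are split into two classes, one class contains a triple $a,b,a^b$ with $a,b>1$. Brown \cite{Br} found further patterns of this kind. The statement for any finite number of colours is due to Sahasrabudhe \cite{ExpPatterns}, who then classified the partition regular members of a large family of exponential systems \cite{Systems}. New proofs and infinite versions of results from \cite{ExpPatterns} have since been given by Di Nasso and Ragosta \cite{DR1,DR2} and by Goswami and Patra \cite{GP}. In this paper we ask how large the monochromatic solutions promised by \cite{Systems} have to be.

\paragraph{}
For linear systems there is a good general bound. Sanders \cite{Sanders} showed that a partition regular system can be solved, in any $r$-colouring, with numbers of at most doubly exponential size. The case of Brauer configurations was obtained independently by Chapman and Prendiville \cite{CP}. The existence proofs for exponential patterns, on the other hand, use compactness or ultrafilters. It is noted in \cite{ExpPatterns,Systems} that the compactness arguments can be made finitary, but we know of no earlier upper bound of tower type, even for $a,b,a^b$.

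\paragraph{}
Let us fix some terminology. Logarithms are to base $2$. Put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and let $\log^*x$ be the least $k\ge0$ with $x\le\tow(k)$. A linear system is \emph{partition regular} if it has a monochromatic solution in every finite colouring of $\mathbb{N}=\{1,2,\ldots\}$. For a set $F$ of integers we write $q\cdot F=\{qt:t\in F\}$.

\paragraph{}
Given $R\subseteq[n]\times[n]$ and a vector $C(e)\in\mathbb{Z}^n$ for each $e\in R$, let $\cE$ be the system
\[ X_i^{Y_1^{C_1(e)}\cdots Y_n^{C_n(e)}}=X_j, \quad\text{for } e=(i,j)\in R. \]
Its \emph{Rado number} $N_\cE(r)$ is the least $N$ such that every $r$-colouring of $\{2,\ldots,N\}$ admits a solution with all $2n$ variables of one colour. It is $\infty$ if there is no such $N$.

We attach two linear systems to $\cE$, both in variables $z=(z_1,\ldots,z_n)$. Regard $R$ as a directed graph. The \emph{cycle system} $\cL$, introduced in \cite{Systems}, has an equation
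\[ \sum_{e\in\Gamma}\pm\, C(e)\cdot z=0 \]
for each cycle $\Gamma$ of the underlying multigraph, loops and pairs of opposite edges included. The sign records whether $e$ is traversed forwards or backwards. The main theorem of \cite{Systems} says that $N_\cE(r)$ is finite for all $r$ if and only if $\cL$ is partition regular. The \emph{edge system} $\cM$ consists of the stronger equations
\[ C(e)\cdot z=0,\quad\text{for } e\in R. \]
If $\cM$ is not partition regular, let $\chi$ be the least number of colours in a colouring of $\mathbb{N}$ with no monochromatic solution to $\cM$. Thus $\chi=1$ exactly when $\cM$ has no solution in positive integers.

In the following two theorems $r\ge2$, and implied constants depend only on $\cE$.

\begin{theorem}\label{thm:main}
Let $\cE$, $\cL$ and $\cM$ be as above.
\begin{enumerate}
\item If $\cL$ is not partition regular, then $N_\cE(r)=\infty$ for all large $r$.
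\item If $\cL$ is partition regular and $\cM$ is not, then there is an $m=m(\cE)\in\mathbb{N}$ such that
\[ \frac{r}{m}-O(1)\ \le\ \log^*N_\cE(r)\ \le\ \frac{r}{\chi}+\log^*r+O(1). \]
If $\chi=1$, we may take $m=1$.
\item If $\cM$ is partition regular, then $N_\cE(r)\le\exp\exp\exp(r^{O(1)})$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains the classification of \cite{Systems}, which is not used in its proof. When no negative powers occur, we can determine the tower height up to an additive constant.

\begin{theorem}\label{thm:sharp}
Suppose that the $C_k(e)$ are non-negative and not all zero, and that $\cL$ is partition regular. Then
\[ \log^*N_\cE(r)=\begin{cases} r+O(1) & \text{if $(1,\ldots,1)$ solves $\cL$,}\\ r+\log^*r+O(1) & \text{otherwise.}\end{cases} \]
\end{theorem}

For example, the height is $r+O(1)$ for $X_1^{Y_1}=X_2$, and also for the pattern $a,b,a^b,a^{b^2},\ldots,a^{b^k}$ with $k$ fixed. For the system
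\[ X_1^{Y_1}=X_2,\qquad X_2^{Y_2}=X_3,\qquad X_1^{Y_3}=X_3, \]
whose cycle system is Schur's equation, it is $r+\log^*r+O(1)$. Negative powers can lower the leading term: the equation $X_1^{Y_1/Y_2^2}=X_2$ has $\chi=2$, so its height is at most $(1/2+o(1))r$. When $\chi\ge2$ we determine the height only up to a constant factor.

\paragraph{}
It is easy to see why towers appear. If $a,b\ge s$ then $a^b\ge2^s$, so the whole interval $[s,2^s)$ can be given one colour. Our lower bounds elaborate on this simple idea, and colourings built from iterated logarithms were already used in \cite{ExpPatterns}.

\paragraph{}
The main work is in the upper bounds. We keep two features of the proof in \cite{Systems}: we look for solutions of the shape $y=2^z$, $x=2^{u2^t}$, and we use up the colours one after another. In place of long monochromatic progressions, we work with colours that are merely dense on a geometric progression $u2^1,\ldots,u2^L$. (Density arguments were applied to the triple $a,b,a^b$, qualitatively, in \cite{DR1}.) Given some dense colours, we construct a shorter geometric progression near which they are rarely able to solve $\cL$, and this produces a new dense colour. To match the lower bounds, each such step must cost just one exponential. The following recurrence theorem makes that possible.

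\begin{theorem}\label{thm:recurrence}
For every $n\in\mathbb{N}$ there is a $K\in\mathbb{N}$ with the following property. Let $B,H\ge2$ and $T\ge2^{B^{\Phi}}$ be integers, where $\Phi=2^{H^K}$. For each $b\in[B]$, let $A_b\subseteq[T]$ have at least $T/H$ elements, and let $F_b\subseteq[-H,H]$ be a non-empty set of at most $n$ integers. Then there is a $q\in[T]$ such that $A_b$ contains a translate of $q\cdot F_b$ for all but at most $B/H$ values of $b$.
\end{theorem}

The point is that $T$ is only singly exponential in a power of $B$. Our proof uses the maximal translate density of \cite{CP,Sanders}. There it is increased one set at a time by Gowers's local inverse theorem \cite{Gowers}, which leads to a double exponential. We increase it for many sets at once, using the work of Leng, Sah and Sawhney \cite{LSS1,LSS2}. For a fixed pattern, one could instead apply the recently announced quasipolynomial bounds in Szemer\'edi's theorem \cite{OAI} to the product of the sets. We do not use those bounds, and in general our patterns grow with $r$.

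\paragraph{}
Section~\ref{sec:prelim} collects the results we quote and two consequences of them. Theorem~\ref{thm:recurrence} is proved in Section~\ref{sec:recurrence}, and Theorems~\ref{thm:main} and~\ref{thm:sharp} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

An integer matrix with columns $A_1,\ldots,A_n$ has the \emph{columns property} if there is an ordered partition $J_1,\ldots,J_d$ of $[n]$ into non-empty sets such that each sum $\sum_{k\in J_l}A_k$ lies in the span of the columns indexed by $J_1\cup\cdots\cup J_{l-1}$. The empty set spans $\{0\}$.

\begin{theorem}[Rado \cite{Ra}, Sanders \cite{Sanders}]\label{thm:rado}
The system $Az=0$ is partition regular if and only if $A$ has the columns property. In this case, for every $r\ge2$ there is an integer $V\le\exp\exp(r^{O_A(1)})$ such that every $r$-colouring of $[V]$ admits a monochromatic solution.
\end{theorem}

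For the lower bounds we need to forbid approximate solutions as well as exact ones. The next lemma is a real-variable form of Rado's colouring argument.

\begin{lemma}\label{lem:robust}
Let $A$ be an integer matrix such that $Az=0$ is not partition regular. There are $m\in\mathbb{N}$, $\beta\in(0,1)$ and an $m$-colouring $\phi$ of the positive reals such that every monochromatic $z\in(0,\infty)^n$ satisfies
\[ \|Az\|_\infty\ge\beta\min_kz_k. \]
If $Az=0$ has no solution in positive integers, we may take $m=1$.
\end{lemma}

\begin{proof}
If there is no solution in positive integers, then there is none in positive reals, as $\ker A$ is a rational subspace. By Stiemke's lemma \cite{St} there is then a vector $\lambda$ for which the numbers $\lambda\cdot A_k$ are non-negative and not all zero. Considering $\lambda\cdot Az$ gives the result with $m=1$.

In general, consider the pairs of disjoint sets $I,J\subseteq[n]$ such that $\sum_{k\in J}A_k$ is outside the span of $\{A_k:k\in I\}$. For each pair fix a vector $\lambda$ with $\lambda\cdot A_k=0$ for $k\in I$ and $\lambda\cdot\sum_{k\in J}A_k=1$. Let $M\ge1$ bound $\|\lambda\|_1$ and $\sum_k|\lambda\cdot A_k|$ for all these vectors. Put $\varepsilon=1/(2M)$, choose $m$ with $(1+\varepsilon)^{1-m}\le\varepsilon$, and let $\phi(t)$ be the residue of $\lfloor\log_{1+\varepsilon}t\rfloor$ modulo $m$.

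Given a monochromatic $z$, partition $[n]$ according to the value of $\lfloor\log_{1+\varepsilon}z_k\rfloor$, listing the parts by decreasing value. Since the columns property fails, some part $J$, together with the union $I$ of the earlier parts, is one of our pairs. There is a $t>0$ with $t\le z_k\le(1+\varepsilon)t$ for $k\in J$ and $z_k\le\varepsilon t$ for $k\notin I\cup J$. Hence $\lambda\cdot Az\ge t-M\varepsilon t=t/2$. As $\min_kz_k\le2t$, we may take $\beta=1/(4M)$.
\end{proof}

We turn to the uniformity norms. Fix $n\ge2$. For $f:\mathbb{Z}/p\mathbb{Z}\to\mathbb{R}$, define
\[ \|f\|_{U^n(\mathbb{Z}/p\mathbb{Z})}^{2^n}=\mathbb{E}_{x,h_1,\ldots,h_n}\prod_{\omega\in\{0,1\}^n}f(x+\omega\cdot h). \]
For $f:[\ell]\to\mathbb{R}$, take any $p\ge2^n\ell$, extend $f$ by zero, and set
\[ \|f\|_{U^n[\ell]}=\|f\|_{U^n(\mathbb{Z}/p\mathbb{Z})}\big/\|1_{[\ell]}\|_{U^n(\mathbb{Z}/p\mathbb{Z})}. \]
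This does not depend on $p$, and it is at least $\|f\|_{U^n(\mathbb{Z}/p\mathbb{Z})}$. We use the following standard case of the generalised von Neumann theorem (see \cite{GW}).

\begin{fact}\label{fact:gvn}
Let $p$ be prime, let $t_1,\ldots,t_k$ be distinct residues modulo $p$ with $1\le k\le n$, and let $f_0,\ldots,f_k:\mathbb{Z}/p\mathbb{Z}\to[-1,1]$. Then
\[ \Big|\mathbb{E}_{x,d}\,f_0(d)\prod_{i=1}^kf_i(x+t_id)\Big|\le\min_{1\le i\le k}\|f_i\|_{U^n(\mathbb{Z}/p\mathbb{Z})}. \]
\end{fact}

The two parts of the next theorem are weakened forms of \cite[Theorem 1.2]{LSS1} and \cite[Lemma 2.1]{LSS2}. Nilmanifolds, their complexity and metric, and polynomial sequences are as defined in \cite{LSS1}. The Lipschitz norm of a function bounds both its supremum and its Lipschitz constant. These notions are needed only in the proof of Lemma~\ref{lem:partition}.

\begin{theorem}[Leng, Sah and Sawhney]\label{thm:LSS}
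There is a $K_0=K_0(n)\in\mathbb{N}$ such that the following hold.
\begin{enumerate}
\item Let $0<\eta<1/2$ and $D_0=2^{\eta^{-K_0}}$, and let $f:[\ell]\to[-1,1]$ satisfy $\|f\|_{U^n[\ell]}\ge\eta$. Then there are a nilmanifold $G/\Gamma$ of degree $n-1$, with dimension and complexity at most $D_0$, a polynomial sequence $\pi$ in $G$, and a function $\psi$ on $G/\Gamma$ of Lipschitz norm at most $D_0$, such that
\[ \Big|\sum_{x\in[\ell]}f(x)\overline{\psi(\pi(x)\Gamma)}\Big|\ge\ell/D_0. \]
\item Let $B,D_0\ge2$ and $\gamma_0=(BD_0)^{-K_0}$. Suppose we are given at most $B$ polynomial sequences $\pi_b$ on nilmanifolds $G_b/\Gamma_b$ of degree $n-1$, with dimension and complexity at most $D_0$. Then $[\ell]$ can be partitioned into at most $2\ell^{1-\gamma_0}$ arithmetic progressions $P$ so that every set $\{\pi_b(x)\Gamma_b:x\in P\}$ has diameter at most $2^{D_0^{K_0}}\ell^{-\gamma_0}$.
\end{enumerate}
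\end{theorem}

\begin{lemma}\label{lem:partition}
Let $K_1=K_0+2$. For $0<\eta<1/2$ and $B\ge2$, put $D=2^{\eta^{-K_1}}$ and $\gamma=(BD)^{-K_1}$, and let $\ell\ge2^{1/\gamma^2}$. Suppose we are given at most $B$ functions $f_b:[\ell]\to[-1,1]$ with $\|f_b\|_{U^n[\ell]}\ge\eta$. Then there is a partition of $[\ell]$ into at most $\ell^{1-\gamma}$ arithmetic progressions $P$ such that, for every $b$,
\[ \sum_P\Big|\sum_{x\in P}f_b(x)\Big|\ge\ell/D. \]
\end{lemma}

\begin{proof}
Apply the first part of Theorem~\ref{thm:LSS} to each $f_b$, and the second part to the resulting sequences $\pi_b$. We have $D\ge2D_0^2$, $\gamma_0\ge2\gamma$ and $\ell^\gamma\ge2^{1/\gamma}\ge2D_0^2\,2^{D_0^{K_0}}$. So there are at most $\ell^{1-\gamma}$ progressions, and on each of them $\psi_b(\pi_b(x)\Gamma_b)$ varies by at most $1/(2D_0)$. Therefore
\[ \frac{\ell}{D_0}\le D_0\sum_P\Big|\sum_{x\in P}f_b(x)\Big|+\frac{\ell}{2D_0}, \]
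and the result follows.
\end{proof}

\section{Recurrence for many dense sets}\label{sec:recurrence}

In this section we prove Theorem~\ref{thm:recurrence}. We look for a progression such that nearly every $A_b$ is dense and uniform on some translate of it. If many of the sets fail to be uniform, Lemma~\ref{lem:partition} lets us raise their \emph{average} density. The number of steps is then independent of $B$, and this is what saves an exponential.

\paragraph{}
\emph{Proof of Theorem~\ref{thm:recurrence}.}
We may assume that $n\ge2$. Let $\eta=H^{-K_2}$, where $K_2=K_2(n)\ge2$ is a large integer to be chosen in Claim~\ref{claim:count}. Take $D$ and $\gamma$ from Lemma~\ref{lem:partition}, and put
\[ \sigma=\frac{1}{16H^2D}. \]
Note that $D\ge\max\{H,4\}$ and $1/\gamma\ge4D^2$. Consequently every $\ell\ge2^{1/\gamma^2}$ satisfies
\begin{equation}\label{eq:large}
2\ell^{-\gamma/3}\le\sigma,\qquad\lfloor\ell^{\gamma/3}\rfloor\ge\ell^{\gamma/4},\qquad\ell\ge8H.
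\end{equation}

For $q,\ell\in\mathbb{N}$, define
\[ \alpha_b(q,\ell)=\max_{a\in\mathbb{Z}}\frac{|A_b\cap(a+q\cdot[\ell])|}{\ell},\qquad\alpha(q,\ell)=\frac1B\sum_{b\in[B]}\alpha_b(q,\ell). \]
All but at most $d\ell'$ points of $[\ell]$ can be partitioned into translates of $d\cdot[\ell']$, so
\begin{equation}\label{eq:keep}
\alpha_b(qd,\ell')\ge\alpha_b(q,\ell)-d\ell'/\ell.
\end{equation}
Given $(q,\ell)$, choose $a_b$ attaining the maximum above. Put $A_b'=\{x\in[\ell]:a_b+qx\in A_b\}$, and let $f_b=1_{A_b'}-\alpha_b(q,\ell)$, a function on $[\ell]$ with mean zero. Call $b$ \emph{uniform} if $\|f_b\|_{U^n[\ell]}<\eta$.

\begin{claim}\label{claim:increment}
Suppose that $\ell\ge2^{1/\gamma^2}$ and that more than $B/(2H)$ indices are not uniform. Then there are $d,\ell'\in\mathbb{N}$ with $\ell'\ge\ell^{\gamma/4}$, $d\ell'\le\sigma\ell$ and
\[ \alpha(qd,\ell')\ge\alpha(q,\ell)+\frac{1}{8HD}. \]
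\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:partition} to the $f_b$ with $b$ not uniform, and set $\ell'=\lfloor\ell^{\gamma/3}\rfloor$. Discard the progressions with fewer than $\ell^{2\gamma/3}$ terms. Cut each of the others into \emph{blocks} of $\ell'$ consecutive terms, discarding what is left over. By \eqref{eq:large}, we discard at most $\ell^{1-\gamma}\ell^{2\gamma/3}\le\sigma\ell$ points in all. The common difference $d$ of a block satisfies $d(\ell^{2\gamma/3}-1)\le\ell$, and hence $d\ell'\le2\ell^{1-\gamma/3}\le\sigma\ell$.

Write $\mu_b(Q)$ for the mean of $f_b$ on a block $Q$, and $\mu_b^+(Q)=\max\{\mu_b(Q),0\}$. If $b$ is not uniform, then
\[ \ell'\sum_Q|\mu_b(Q)|\ge\ell/D-\sigma\ell\qquad\text{and}\qquad\ell'\sum_Q\mu_b(Q)\ge-\sigma\ell. \]
There are at most $\ell/\ell'$ blocks, so the average of $\mu_b^+(Q)$ over the blocks is at least $1/(2D)-\sigma$. It follows that some block $Q$ satisfies
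\[ \frac1B\sum_{b\in[B]}\mu_b^+(Q)\ge\frac{1}{4HD}-\sigma. \]
Let $d$ be its common difference. For every $b$, the number $\alpha_b(qd,\ell')$ is at least $\alpha_b(q,\ell)+\mu_b(Q)$ by definition, and at least $\alpha_b(q,\ell)-\sigma$ by \eqref{eq:keep}. It is therefore at least $\alpha_b(q,\ell)+\mu_b^+(Q)-\sigma$. Averaging over $b$ gives an increase of at least $1/(4HD)-2\sigma\ge1/(8HD)$.
\end{proof}

Start from $(q,\ell)=(1,T)$, and replace $(q,\ell)$ by $(qd,\ell')$ for as long as Claim~\ref{claim:increment} applies. Since $\alpha\le1$, there are at most $8HD$ steps. As $B\ge2$ and $D=2^{H^{K_1K_2}}$, we can choose $K=K(n)$ so that
\[ (4/\gamma)^{8HD+2}\le B^{(2+K_1+K_1\log D)(8HD+2)}\le B^\Phi\le\log T. \]
Then $\log\ell\ge(\gamma/4)^{8HD}\log T\ge1/\gamma^2$ throughout. So the process stops at a pair $(q,\ell)$ for which at most $B/(2H)$ indices are not uniform. For this pair $q\ell\le T$, and \eqref{eq:keep} gives
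\[ \alpha_b(q,\ell)\ge\frac1H-8HD\sigma=\frac{1}{2H}\quad\text{for every } b. \]
Put $\ell_0=\lfloor\ell/(4H)\rfloor$, so that $\ell_0\ge\ell/(8H)$. Let $E_b$ be the set of $d\in[\ell_0]$ for which $A_b'$ contains no translate of $d\cdot F_b$.

\begin{claim}\label{claim:count}
If $K_2$ is large enough in terms of $n$, then $|E_b|\le\ell_0/(2H)$ for every uniform $b$.
\end{claim}

\begin{proof}
Translating $F_b$, we may assume that $0\in F_b\subseteq[0,2H]$. Choose a prime $p$ with $2^n\ell\le p\le2^{n+1}\ell$. For $h:[\ell]\to\mathbb{R}$, extended by zero, set
\[ \Lambda(h)=\sum_{x,d\in\mathbb{Z}/p\mathbb{Z}}1_{E_b}(d)\prod_{t\in F_b}h(x+td). \]
Only $x\in[\ell]$ and $d\in[\ell_0]$ contribute. For these $x+td\le3\ell/2<p$, so there is no wrap-around. Thus
\[ \Lambda(1_{A_b'})=0\qquad\text{and}\qquad\Lambda\big(\alpha_b(q,\ell)1_{[\ell]}\big)\ge(2H)^{-n}|E_b|\,\ell/2. \]
The difference of these two quantities telescopes into at most $n$ sums, each having $f_b$ in one position. The elements of $F_b$ are distinct modulo $p$, so Fact~\ref{fact:gvn} bounds each sum by $p^2\eta$. Hence
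\[ |E_b|\le2n4^{n+1}(2H)^n\eta\,\ell. \]
For large $K_2$ this is at most $\ell/(16H^2)\le\ell_0/(2H)$.
\end{proof}

By averaging, some $d\in[\ell_0]$ lies in $E_b$ for at most $B/(2H)$ uniform indices $b$. Then $qd\le T$, and $A_b$ contains a translate of $qd\cdot F_b$ for all but at most $B/H$ indices. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:main}

We first set up the upper bounds. As in \cite{Systems}, choose a root and a spanning tree in each component of the underlying graph of $R$. Let $\kappa_i(z)$ be the signed sum of the forms $C(e)\cdot z$ along the tree path from the root to $i$. If $z$ solves $\cL$, then
\[ \kappa_j(z)-\kappa_i(z)=C(e)\cdot z\quad\text{for every } e=(i,j)\in R. \]
Indeed, this holds by definition on tree edges, and any other edge closes a cycle with the tree. Put $F(z)=\{\kappa_1(z),\ldots,\kappa_n(z)\}$, and note that $F(wz)=w\cdot F(z)$.

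Suppose that $f$ is an $r$-colouring of $\{2,\ldots,2^U\}$ with no monochromatic solution to $\cE$. We then colour $[U]$ by $g(u)=f(2^u)$, and call $g$ a \emph{free} colouring of $[U]$. If there is no free colouring of $[U]$, then $N_\cE(r)\le2^U$.

\begin{observation}\label{obs:free}
Let $g$ be a free colouring of $[U]$.
\begin{enumerate}
\item There is no monochromatic solution to $\cM$ in $[U]$.
\item If $u\in\mathbb{N}$, $a\in\mathbb{Z}$, $z\in[U]^n$ solves $\cL$, and the numbers $u2^{a+t}$, for $t\in F(z)$, lie in $[U]$ and have colour $c$, then $z$ is not monochromatic in colour $c$.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose that $z$ is a counterexample, and put $y_k=2^{z_k}$. In the first case take $x_i=y_1$ for all $i$. In the second take $x_i=2^{u2^{a+\kappa_i(z)}}$. Either way we obtain a solution to $\cE$ that is monochromatic under $f$.
\end{proof}

A \emph{line} of length $L$ is a sequence $u2^1,\ldots,u2^L$ in $[U]$, with $u\in\mathbb{N}$. Call a colour \emph{$(\delta,L)$-dense} if it occupies a proportion at least $\delta$ of some line of length at least $L$. This property survives when $\delta$ or $L$ is decreased. With $K=K(n)$ and $\Phi$ as in Theorem~\ref{thm:recurrence}, write
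\[ \Psi(H)=2^{H^{K+1}}. \]
The next lemma is the step that we shall iterate.

\begin{lemma}\label{lem:step}
Let $H,L\ge2$ be integers, let $0<\varepsilon\le1$, and put $L^+=2^{L^{\Psi(H)}}$. Let $g$ be a free colouring of $[U]$, where $U\ge L^+$, and let $S$ be a set of $(2/H,L^+)$-dense colours. Let $Z\subseteq[H]^n$ be a non-empty set of solutions to $\cL$ such that $F(z)\subseteq[-H,H]$ for $z\in Z$, and suppose that $|S||Z|\le\varepsilon H$.

Then there is a $q\in\mathbb{N}$ with $q2^L\le L^+/H$ such that, for all but at most $\varepsilon L$ values of $a\in[L]$, no vector $q2^az$ with $z\in Z$ is monochromatic in a colour from $S$.
\end{lemma}

\begin{proof}
Put $T=2^{(HL)^\Phi}$. Then
\[ \log(HT2^L)\le3(HL)^\Phi\le L^{2+(1+\log H)\Phi}\le L^{\Psi(H)}, \]
so $T2^L\le L^+/H$. If $S$ is empty, take $q=1$.

Otherwise, for $c\in S$, take a line $(u_c2^x)_{x\in[L']}$ with $L'\ge L^+$ on which $c$ has density at least $2/H$. For $a\in[L]$, all but at most $2^aT\le L'/H$ points of $[L']$ can be partitioned into translates of $2^a\cdot[T]$. So for one such translate, $x_{c,a}+2^a\cdot[T]$, the set
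\[ A_{c,a}=\big\{t\in[T]:g\big(u_c2^{x_{c,a}+2^at}\big)=c\big\} \]
has at least $T/H$ elements.

Apply Theorem~\ref{thm:recurrence} with the triples $(c,z,a)\in S\times Z\times[L]$ as indices, using the set $A_{c,a}$ and the pattern $F(z)$ for $(c,z,a)$. The number $B$ of triples satisfies $2\le B\le\varepsilon HL$. We obtain a $q\le T$ with at most $\varepsilon L$ exceptional triples.

If $(c,z,a)$ is not exceptional, then $A_{c,a}\supseteq t_0+q\cdot F(z)$ for some $t_0$. This says that $u_c2^{x_{c,a}+2^at_0+t}$ has colour $c$ for every $t\in F(q2^az)$. The vector $q2^az$ solves $\cL$ and lies in $[U]^n$. By Observation~\ref{obs:free}, it is not monochromatic in colour $c$.
\end{proof}

We also record that each use of Lemma~\ref{lem:step} adds just one to the tower height.

\begin{lemma}\label{lem:growth}
Let $H_0,H_1,\ldots\ge3$ be integers with $H_{j+1}\le H_j^2$. Put $L_0=2$ and $L_{j+1}=2^{L_j^{\Psi(H_j)}}$. Then $\log^*L_j\le j+\log^*\big(4^{\Psi(H_0)}\big)$ for all $j$.
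\end{lemma}

\begin{proof}
Write $\Psi_j=\Psi(H_j)$ and $M_j=L_j^{2\Psi_j}$. With $x=H_j^{K+1}\ge9$, we have
\[ 2\Psi_{j+1}\le2^{x^2+1}\le2^{2^x}\le L_j^{\Psi_j}. \]
Hence $\log M_{j+1}=2\Psi_{j+1}L_j^{\Psi_j}\le M_j$. The result follows, since $L_j\le M_j$ and $M_0=4^{\Psi_0}$.
\end{proof}

\paragraph{}
\emph{Proof of Theorem~\ref{thm:main}.}
Part 3 follows at once from Theorem~\ref{thm:rado} and the first part of Observation~\ref{obs:free}.

For Part 1, let $x_1,\ldots,x_n,y_1,\ldots,y_n\ge2$ be any solution to $\cE$, and put $z_k=\log y_k$. Taking logarithms twice gives
\begin{equation}\label{eq:loglog}
\log\log x_j-\log\log x_i=C(e)\cdot z\quad\text{for } e=(i,j)\in R.
\end{equation}
Summing around cycles shows that $z$ is a positive real solution to $\cL$. If $\cL$ is not partition regular, apply Lemma~\ref{lem:robust} to its matrix. The colouring $y\mapsto\phi(\log y)$ then has no monochromatic solution to $\cE$.

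\paragraph{}
For the lower bound in Part 2, apply Lemma~\ref{lem:robust} to the matrix of $\cM$, with $m=1$ if $\chi=1$. Consider a solution to $\cE$ in which $\phi(\log y_k)$ is the same for all $k$. Some edge $e=(i,j)$ has $|C(e)\cdot z|\ge\beta\log\min_ky_k$. As $\log\log x\ge0$ for $x\ge2$, equation \eqref{eq:loglog} gives
\begin{equation}\label{eq:jump}
x_i\ne x_j\qquad\text{and}\qquad\max\{x_i,x_j\}\ge2^{(\min_ky_k)^\beta}.
\end{equation}
Choose an integer $s_0$ with $s_0^{\beta/2}\ge2/\beta$, and put $s_{l+1}=2^{s_l^\beta}$. By induction, the numbers $w_l=s_l^{\beta/2}$ satisfy $w_l\ge2/\beta$ and
\[ w_{l+1}=2^{(\beta/2)w_l^2}\ge2^{w_l}. \]
So the $s_l$ increase and $s_l\ge\tow(l)$.

Give each integer in $[2,s_0)$ its own colour, and give $y\in[s_l,s_{l+1})$ the colour $(l,\phi(\log y))$. By \eqref{eq:jump}, no colour class contains a solution to $\cE$. For $r\ge s_0$ and $l=\lfloor(r-s_0)/m\rfloor$, this colours $[2,s_l)$ with at most $r$ colours. Hence $\log^*N_\cE(r)\ge r/m-O(1)$.

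\paragraph{}
We now prove the upper bound in Part 2. By compactness there is a $V_0$ such that every colouring of $[V_0]$ with fewer than $\chi$ colours has a monochromatic solution to $\cM$. (If $\chi=1$ this is vacuous, and we take $V_0=1$.) By Theorem~\ref{thm:rado} there is a $V_1\le\exp\exp(r^{O(1)})$ such that every $rV_0$-colouring of $[V_1]$ has a monochromatic solution to $\cL$. Put $V=V_0V_1$, and let $Z$ be the set of all solutions to $\cL$ in $[V]^n$. Choose an integer $H\le\exp\exp(r^{O(1)})$ with
\[ H\ge4(rV)^\chi,\qquad H\ge2rV^n,\qquad F(z)\subseteq[-H,H]\ \text{ for all } z\in Z. \]
Define $L_j$ as in Lemma~\ref{lem:growth}, with every $H_j$ equal to $H$. Let $J=\lfloor r/\chi\rfloor+1$, and suppose that $g$ is a free colouring of $[L_J]$.

\begin{claim}\label{claim:dense}
For each $j\in\{0,\ldots,J\}$, there are $(J-j)\chi$ colours that are $(2/H,L_j)$-dense.
\end{claim}

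\begin{proof}
We use downward induction on $j$, the case $j=J$ being trivial. Let $S$ be the set of colours found for $j+1$, and apply Lemma~\ref{lem:step} with $L=L_j$ and $\varepsilon=1/2$. We obtain $q$ and at least $L/2$ values of $a$ that satisfy its conclusion. Fix one of them and put $w=q2^a$.

We show that at least $\chi$ colours outside $S$ occur on $w\cdot[V]$. (The argument is the usual one for multiplicatively syndetic sets; see \cite{Ch}.) Suppose not. For each $v\in[V_1]$, the set $wv\cdot[V_0]$ must then contain a number with a colour from $S$. Otherwise it would carry fewer than $\chi$ colours and so contain a monochromatic solution to $\cM$, contrary to Observation~\ref{obs:free}. Choose $t(v)\in[V_0]$ with $g(wvt(v))\in S$, and colour $v$ by the pair
\[ \big(t(v),\,g(wvt(v))\big). \]
This colouring of $[V_1]$ has a monochromatic solution $z$ to $\cL$, of colour $(t,c)$ say. Then $tz\in Z$, and $wtz$ is monochromatic in the colour $c\in S$. This contradicts the choice of $a$.

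So for each of at least $L/2$ values of $a$ there are distinct colours $c_1,\ldots,c_\chi\notin S$ and numbers $t_1,\ldots,t_\chi\in[V]$ with $g(qt_i2^a)=c_i$ for all $i$. The same two lists occur for at least $L/(2(rV)^\chi)\ge2L/H$ values of $a$. The lines $(qt_i2^a)_{a\in[L]}$ lie in $[L_{j+1}]$, and they show that $c_1,\ldots,c_\chi$ are $(2/H,L)$-dense. Adding these colours to $S$ completes the induction.
\end{proof}

For $j=0$ the claim gives $J\chi>r$ colours, which is impossible. So $N_\cE(r)\le2^{L_J}$, and Lemma~\ref{lem:growth} gives
\[ \log^*N_\cE(r)\le J+1+\log^*\big(4^{\Psi(H)}\big)\le\frac{r}{\chi}+\log^*r+O(1). \]
This completes the proof of Theorem~\ref{thm:main}. \qed

\paragraph{}
\emph{Proof of Theorem~\ref{thm:sharp}.}
Here $\cM$ has no positive solution, so $\chi=1$ and Theorem~\ref{thm:main} gives
\[ r-O(1)\le\log^*N_\cE(r)\le r+\log^*r+O(1). \]
It remains to improve one of these bounds in each case. Write $\mathbf{1}=(1,\ldots,1)$.

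\paragraph{}
Suppose first that $\mathbf{1}$ does not solve $\cL$. Put $s_0=r+2$ and $s_l=2^{s_{l-1}}$. Colour the integers in $[2,s_r)$ with the $r$ classes
\[ \{l+1\}\cup[s_{l-1},s_l),\qquad l\in[r], \]
and suppose that class $l$ contains a solution to $\cE$. Call $k$ \emph{active} if $C_k(e)>0$ for some edge $e=(i,j)$. For such $k$ and $e$ we have $2^{y_k}\le x_j<s_l$, so $y_k<s_{l-1}$ and hence $y_k=l+1$. By \eqref{eq:loglog}, the vector $(\log y_k)_k$ solves $\cL$, and only active variables occur in $\cL$. So $\mathbf{1}$ solves $\cL$, a contradiction. Therefore
\[ \log^*N_\cE(r)\ge\log^*s_r=r+\log^*(r+2). \]

\paragraph{}
Now suppose that $\mathbf{1}$ solves $\cL$. The term $\log^*r$ arose because $H$ grew with $r$, so we must keep $H$ small in the last steps of the iteration. We do this by showing that each step either removes a colour altogether or finds at least two dense colours.

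Let $F=F(\mathbf{1})$, and choose $M\in\mathbb{N}$ with $F\subseteq[-M,M]$. Put
\[ H_j=32nM(j+1)^2, \]
and define $L_j$ as in Lemma~\ref{lem:growth}. Suppose that $g$ is a free colouring of $[L_{r+1}]$.

\begin{claim}\label{claim:trade}
For each $j\in\{0,\ldots,r+1\}$, there are disjoint sets of colours $S$ and $S'$ such that
\begin{enumerate}
\item every colour in $S$ is $\big(1/(4n|S|^2),L_j\big)$-dense;
\item no positive integer $w\le L_j/(8M)$ has a colour from $S'$;
\item $|S'|+|S|/2\ge r+1-j$.
\end{enumerate}
\end{claim}

\begin{proof}
For $j=r+1$, take both sets to be empty. Suppose that $S$ and $S'$ have been found for $j+1$. Since $|S|+|S'|\le r$, the third property gives $|S|\le2j$. So the colours in $S$ are $(2/H_j,L_{j+1})$-dense, and $|S|\le H_j/(4n)$. We may therefore apply Lemma~\ref{lem:step} with $H=H_j$, $L=L_j$, $Z=\{\mathbf{1}\}$ and $\varepsilon=1/(4n)$.

We obtain a line $(q2^a)_{a\in[L]}$ on which the colours from $S$ occupy a proportion at most $1/(4n)$. Its terms are at most $L_{j+1}/H_j\le L_{j+1}/(8M)$, so no colour from $S'$ occurs on it. Let $p_1\ge p_2\ge\cdots$ be the proportions of the line occupied by the colours outside $S\cup S'$. Their sum is at least $1-1/(4n)$.

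Suppose that $p_1\ge1-1/(2n)$, and let $c$ be the corresponding colour. For a positive integer $w\le L/(8M)$, at least $L-2Mw\ge3L/4$ integers $a$ satisfy $a+w\cdot F\subseteq[L]$. For at most $n\cdot L/(2n)=L/2$ of them, some $q2^{a+t}$ with $t\in w\cdot F$ fails to have colour $c$. So there is an $a$ for which all these numbers have colour $c$. Applying Observation~\ref{obs:free} to $z=w\mathbf{1}$ shows that $g(w)\ne c$. We may thus add $c$ to $S'$.

Otherwise $p_2+p_3+\cdots>1/(4n)$. Since $\sum_{i\ge2}i^{-2}<1$, there is an $i\ge2$ with $p_i\ge1/(4ni^2)$. Add to $S$ the colours corresponding to $p_1,\ldots,p_i$. The enlarged set has at least $i$ elements, so the first property holds for it.

In both cases $|S'|+|S|/2$ has increased by at least $1$. The colours already in $S$ or $S'$ keep the required properties, because $L_j\le L_{j+1}$.
\end{proof}

For $j=0$ the claim gives at least $r+1$ colours, which is impossible. So $N_\cE(r)\le2^{L_{r+1}}$. As $H_0$ does not depend on $r$, Lemma~\ref{lem:growth} gives $\log^*N_\cE(r)\le r+O(1)$. This completes the proof of Theorem~\ref{thm:sharp}. \qed

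\end{document}
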